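# Regular Anisotropic Solutions of the Generalized TOV Equation beyond $P_r=-\rho$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known regular black holes made of a bi-polytropic anisotropic fluid have radial pressure $P_r=-\rho$. We keep their de Sitter core and remove this restriction. For a general class of barotropic fluids, we prove that the generalized Tolman-Oppenheimer-Volkoff (TOV) equation has a regular, asymptotically flat, horizonless solution of every mass. Under an explicit condition this solution is unique. We derive a compactness bound, which is sharp for a family obeying the dominant energy condition. When $P_r\to-\rho$ at a fixed mass above the extremal one, the solutions do not approach the regular black hole. They converge to an explicit configuration made of an extremal core, a layer with $2M(r)=r$, and an extremal exterior. The results concern equilibria, and dynamical stability is not claimed.

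## 1 Introduction

The structure of a static relativistic star follows from the TOV equation [1] and an equation of state (EoS). If the radial and tangential pressures differ [2], two equations of state are needed. Riazi, Hashemi, Sajadi and Assyyaee [3] proposed the bi-polytropic pair
$$
P_r=w\rho+w'\frac{\rho^{n}}{\rho_c^{\,n-1}},\qquad P_t=w_1\rho+w_2\frac{\rho^{m}}{\rho_c^{\,m-1}} .\tag{1}
$$
They then took a metric with $g_{tt}g_{rr}=-1$, which forces $w=-1$ and $w'=0$. The gravitational force then drops out of the TOV equation, and the density follows by quadrature. The regular solutions have a de Sitter core, and above an extremal mass they are black holes with two horizons. They include the metrics of Dymnikova [4] and Hayward [5].

Later work has treated further parameter values [6], arbitrary dimensions [7], time dependence [8], and general barotropic laws, with a hypergeometric formula for the polytropic family [9]. All of it keeps $P_r=-\rho$. Double polytropes with $P_r\neq-\rho$ have been studied as models of ordinary stars [10]. To our knowledge, it has not been determined what becomes of the regular black holes when the radial EoS is changed.

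Several horizonless alternatives to black holes are known. In continuous gravastars [11] and in frozen and defrosted stars [12], part or all of the profile is prescribed. In the stars of [13], the anisotropy depends on the pressure gradient. The regular black hole families themselves have horizonless members, but only below the extremal mass [14]. Closest to this paper are the numerical studies [15], which add a second kind of matter to the Bardeen or Hayward source and find nearly degenerate horizons in place of black holes.

Here we consider a single barotropic fluid with a de Sitter core and $P_r\ne-\rho$. Under the hypotheses of Section 2, we prove the following.

- For one fixed EoS, horizonless regular solutions exist with **every** mass, and their curvature is bounded independently of the mass (Theorem 1).
- Under an explicit additional condition, there is **exactly one** for each mass (Theorem 2).
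- For a family obeying the dominant energy condition, $2M/r<4w_1/[(1+w)^2+4w_1]$, and the constant is optimal (Section 4).
- The limit $P_r\to-\rho$ at fixed mass exists and is explicit. Above the extremal mass it is **not** the black hole of [3] (Theorem 3).

The next section reduces the TOV equation to a system that is regular at the center. Section 3 constructs the solutions, and Section 4 deals with Killing horizons and energy conditions. The limit is taken in Section 5. Stability is discussed in Section 6, and the last section is a summary.

## 2 TOV equation

We set $c=1$, absorb $8\pi G$ into the density and pressures, and absorb $G$ into the mass. The metric is
$$
g=-N(r)^2dt^2+\frac{dr^2}{F(r)}+r^2d\Omega^2,\qquad F=1-\frac{2M(r)}{r}.
$$
Write $P_r=p(\rho)$ and $P_t=q(\rho)$, and put
$$
h=\rho+p,\qquad \Delta=q-p,\qquad x=r^2\rho,\qquad s=\ln r .
$$
A dot denotes $d/ds$, and a prime on $p,q,h,\Delta$ denotes $d/d\rho$. The Einstein equations and the generalized TOV equation are
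$$
\dot F=1-F-x,\tag{2}
$$
$$
u\equiv\frac{\dot N}{N}=\frac{1-F+r^2p}{2F}=\frac{\dot F}{2F}+\frac{r^2h}{2F},\tag{3}
$$
$$
p'\dot\rho=2\Delta-hu .\tag{4}
$$

We take $p,q\in C^1[0,\rho_c]$, write $w=p'(0)$ and $w_1=q'(0)$, and assume:

- **(H1)** $p'<0$ on $[0,\rho_c]$.
- **(H2)** $h$ and $\Delta$ have simple zeros at $0$ and $\rho_c$ and no other zeros, and $\Delta>0$ in between.
- **(H3)** $\kappa\equiv2(w_1-w)/|w|>3$, that is, $w_1>|w|/2$.

The zeros at $\rho_c$ express the de Sitter core. The function $h$ may have either sign. In [3] it vanishes identically.

For the EoS (1) with $n,m>1$, a de Sitter core means $w+w'=w_1+w_2=-1$. With $y=\rho/\rho_c$ and $\epsilon=1+w$, this gives
$$
p=-\rho+\epsilon\rho\,(1-y^{n-1}),\qquad q=-\rho+(1+w_1)\rho\,(1-y^{m-1}).\tag{5}
$$
The ratio $(1-y^{m-1})/(1-y^{n-1})$ runs monotonically from $1$ to $(m-1)/(n-1)$ on $[0,1]$. Hence (H1)–(H3) hold when
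$$
\epsilon\neq0,\qquad \epsilon<1,\qquad -1<\epsilon(n-1)<(1+w_1)(m-1),\qquad 2w_1>1-\epsilon .\tag{6}
$$

To integrate from the center, define $z(\rho)$ by $dz/d\rho=p'/(2\Delta)$ and $z(\rho_c/2)=0$. This is a decreasing bijection from $(0,\rho_c)$ onto $\mathbb R$. Let $\rho=R(z)$ be its inverse, and set $\gamma=h/(2\Delta)$. Then
$$
R_z=\frac{2\Delta}{p'},\qquad \gamma_z=\frac{h'-2\gamma\Delta'}{p'} .
$$
By (H2), $\gamma$ has the sign of $h$ and is bounded away from zero and infinity. The derivatives $R_z$ and $\gamma_z$ are bounded. As $z\to+\infty$ we have $\gamma_z\to0$ and $R_z/R\to-\kappa$. So for a fixed $\kappa_1\in(3,\kappa)$,
$$
R(z)\le Ce^{-\kappa_1z}.\tag{7}
$$
In Sections 2–4, $C$ denotes constants that depend only on the EoS, unless stated otherwise.

Equation (4) becomes $\dot z=1-\gamma u$. With $\lambda=s-z$, the system is
$$
\rho=R(\ln r-\lambda),\qquad \frac{dM}{dr}=\frac{r^2\rho}{2},\qquad \frac{d\lambda}{dr}=\gamma\,\frac{2M+r^3p}{2r^2F}.\tag{8}
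$$
In [3], $\gamma=0$ and the length scale $e^\lambda$ is a constant. Here it changes with radius.

For (5) with $n=m$, $\gamma$ is constant, and $\dot\lambda=\gamma\dot N/N$ has the exact integral
$$
y^{w}\,(1-y^{m-1})^{\epsilon+1/(m-1)}=\text{const}\cdot r^{2(w_1-w)}N^{-\epsilon}.
$$
At $\epsilon=0$ this is the density profile of [3].

We call a solution *regular* if $M(0)=0$, $0\le\rho\le\rho_c$, and $\rho$ is not constant. The curvature components in the static orthonormal frame are linear combinations of $\rho$, $p$, $q$ and $M/r^3\le\rho_c/6$. They are therefore bounded by a constant $C$. As for the Hayward metric, the center need not be infinitely differentiable.

**Lemma 1.** *For each $r_0>0$ there is a unique regular solution with $\lambda(0)=\ln r_0$, up to the normalization of $N$. It depends continuously on $r_0$, and every regular solution is of this form. If its maximal interval $[0,\bar r)$ with $F>0$ is bounded, then $F\to0$ at $\bar r$.*

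*Proof.* Express $M$ as an integral and insert it in the last equation of (8). This gives $\lambda(r)=\ln r_0+\int_0^r\varrho\,\mathcal B[\lambda](\varrho)\,d\varrho$, where $\mathcal B=\gamma(2M/r^3+p)/(2F)$. For $r^2\rho_c\le1$ we have $F\ge2/3$, so $\mathcal B$ is bounded and Lipschitz in $\lambda$ in the supremum norm. The contraction principle applies on a short interval. Away from the center, (8) is a $C^1$ system, and
$$
|d\lambda/dr|\le Cr/F .\tag{9}
$$
Since $M$ is monotone, the solution can end at a finite radius only if $F\to0$.

Conversely, at positive radii (4) bounds $|\dot\rho|$ locally by a multiple of $\min(\rho,\rho_c-\rho)$. A nonconstant density therefore never equals $0$ or $\rho_c$ there. Thus $\lambda$ is defined, and (9) gives it a limit at the center. ∎

## 3 Asymptotically flat solutions

### 3.1 Solutions of finite mass

Suppose that $M\le\bar M$ on $[a,r]$, where $a\ge4\bar M$. Then $F\ge1/2$ there, and $\int_a^r\varrho|p|\,d\varrho\le C\bar M/a$. From (8) and (7),
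$$
|\lambda(r)-\lambda(a)|\le C\bar M/a,\qquad M(r)-M(a)\le Ce^{\kappa_1\lambda(a)}a^{3-\kappa_1}.\tag{10}
$$
If $\bar r=\infty$ and $\mathcal M=M(\infty)$ is finite, it follows that $\lambda$ converges and $\rho=O(r^{-\kappa_1})$. By (3), $N$ also converges to a positive limit, which we normalize to $1$. Such a solution is asymptotically flat. Let $I$ be the set of $r_0$ for which this happens.

**Lemma 2.** *The set $I$ is open and $\mathcal M$ is continuous on it. All small $r_0$ belong to $I$, and they have $\mathcal M\le Cr_0^3$.*

*Proof.* Let $r_0\in I$, $\bar M=2\mathcal M$ and $0<\delta<\mathcal M/2$. Choose $a\geq4\bar M$ so large that the last bound in (10) is less than $\delta$. For nearby values of $r_0$ this remains true, and $M(a)<3\mathcal M/2$. Then $M$ can never reach $\bar M$, so the nearby solutions are asymptotically flat. Their total masses lie within $\delta$ of $M(a)$, which proves continuity.

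For small $r_0$, take $a=r_0$ and $\bar M=r_0/4$. We have $M(a)\le\rho_cr_0^3/6$ and $|\lambda(a)-\ln r_0|\le Cr_0^2$. By (10), $M\le Cr_0^3<\bar M$ at all radii. ∎

### 3.2 A bound on the compactness

Define
$$
K=\frac{1-F}{F}=\frac{2M}{r-2M},\qquad \Lambda(\rho)=\frac{4\rho\,(\Delta+\rho p')}{h^2}.
$$
As $\rho\to\rho_c$, $\Lambda\to-\infty$. As $\rho\to0$,
$$
\Lambda\to\Lambda_0\equiv\frac{4w_1}{(1+w)^2}.
$$
Hence $\Lambda_*=\sup\Lambda$ is finite. This is the step that fails when $P_r=-\rho$.

Equation (4) gives
$$
\frac{\dot x}{x}=\frac{hu-2(\Delta+\rho p')}{|p'|\,\rho}.\tag{11}
$$
At a point where $\dot F=0$, Eqs. (2) and (3) give $x=1-F$, $u=Kh/(2\rho)$ and $\ddot F=-\dot x$. Therefore
$$
\ddot F=\frac{x\,h^2}{2|p'|\rho^2}\,\big(\Lambda(\rho)-K\big)\qquad\text{wherever }\dot F=0 .\tag{12}
$$
So $K\le\Lambda(\rho)$ at each local maximum of $K$, and $K\ge\Lambda(\rho)$ at each local minimum. In an asymptotically flat solution $K$ vanishes at both ends, and hence
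$$
K\le\Lambda_*,\qquad\text{that is,}\qquad F\ge(1+\Lambda_*)^{-1}.\tag{13}
$$

We call a solution *conical* if $\bar r=\infty$ and, as $r\to\infty$,
$$
K\to\Lambda_0,\qquad x\to\frac{\Lambda_0}{1+\Lambda_0},\qquad u\to\frac{2w_1}{1+w}.
$$
Such a solution has infinite mass. Its asymptotic form is the anisotropic analogue of the self-similar solution that organizes the isotropic problem [16].

**Lemma 3.** *A regular solution with $\bar r=\infty$ is either asymptotically flat or conical.*

*Proof.* We first show that $\inf F>0$. Otherwise $K$ exceeds $\Lambda_*$, and by (12) it increases from then on. Thus $F\downarrow0$, and (2) gives $x>1-F$. Consider the band $|x-1|\le\delta$ at large $s$. There $\rho$ is small, and
$$
h/\rho=1+w+o(1),\qquad 2Fu=1+w+O(\delta)+o(1).
$$
Fix $\delta$ small. Then $hu/\rho\to+\infty$ in the band, and (11) gives $\dot x\ge1$ there for large $s$. Hence eventually $x\ge1+\delta$ and $\dot F\le-\delta$. This contradicts $F>0$.

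Since $\inf F>0$, Eq. (11) gives $|\dot x/x|\le C(1+x)$, with $C$ now depending on the solution. By (2), the integral of $x$ over any unit interval of $s$ is at most $2$. So each such interval contains a point with $x\le2$, and $\ln x$ varies by at most $3C$ on it. Thus $x$ is bounded, $\rho\to0$, and $\Lambda(\rho)\to\Lambda_0$.

If $K$ had no limit, its late local extrema would give $\limsup K\le\Lambda_0\le\liminf K$ by (12), which is a contradiction. So $K\to K_\infty$. Since $\ddot F=-\dot F-\dot x$ is bounded, $\dot F\to0$. Consequently
$$
x\to\frac{K_\infty}{1+K_\infty},\qquad u\to\frac{(1+w)K_\infty}{2},\qquad \frac{\dot x}{x}\to\frac{(1+w)^2}{2|w|}(K_\infty-\Lambda_0).
$$
If $K_\infty>0$, the last limit must vanish, and the solution is conical. If $K_\infty=0$, it equals $-2w_1/|w|<-1$, and $2\mathcal M=\int x\,dr$ is finite. ∎

### 3.3 Solutions of every mass

**Theorem 1.** *Assume* (H1)–(H3). *There is a finite $r_*>0$ such that the solutions with $0<r_0<r_*$ are asymptotically flat, and the solution with $r_0=r_*$ is conical. Moreover, $\mathcal M\to0$ as $r_0\to0$ and $\mathcal M\to\infty$ as $r_0\uparrow r_*$. Thus every $\mathcal M>0$ is the mass of a regular, asymptotically flat solution with $F>0$ and $N>0$ everywhere. Every such solution obeys* (13), *and*
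$$
\liminf_{r_0\uparrow r_*}\ \max_r K\ \ge\ \Lambda_0 .\tag{14}
$$

*Proof.* The set $I$ is bounded. Indeed, suppose $r_0\to\infty$ within $I$. By (9) and (13), $\lambda\to\infty$ uniformly on bounded intervals of $r$. Then $\rho\to\rho_c$ and $F\to1-\rho_cr^2/3$, which is negative for large $r$. This contradicts (13).

Let $(0,r_*)$ be the first component of $I$. By continuous dependence, the solution with $r_0=r_*$ obeys (13) throughout its interval of existence. Lemma 1 then gives $\bar r=\infty$. Since $r_*\notin I$, this solution is conical by Lemma 3.

For each fixed $r$ we have $\mathcal M(r_0)\ge M(r;r_0)\to M(r;r_*)$ as $r_0\uparrow r_*$. The right side is unbounded in $r$, so $\mathcal M\to\infty$. The same argument applied to $K$ gives (14). Lemma 2 and the intermediate value theorem finish the proof. ∎

### 3.4 Uniqueness

The system (8) does not preserve order, because $\partial u/\partial M$ has the sign of $1+r^2p$, which can change. A change of variable removes this difficulty. Let $H(z)=\int_0^zdz'/\gamma(z')$, a monotone bijection of $\mathbb R$. Define $\zeta$ and $\mu$ by
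$$
H(\zeta)=H(z)+\tfrac12\ln F,\qquad \mu=s-\zeta .\tag{15}
$$
Using $\dot z=1-\gamma u$ and the last form of (3), we find
$$
\dot\mu=\Phi\equiv1-\frac{\gamma(\zeta)}{\gamma(z)}+\frac{\gamma(\zeta)\,r^2h}{2F},\qquad \dot M=\Psi\equiv\frac{r^3R(z)}{2}.\tag{16}
$$
Regard $\Phi$ and $\Psi$ as functions of $(r,\mu,M)$. From (15), $\partial z/\partial\zeta=\gamma(z)/\gamma(\zeta)$ and $\partial z/\partial\ln F=-\gamma(z)/2$. Also $R_z=h/(\gamma p')$. These relations give
$$
\frac{\partial\Psi}{\partial\mu}>0,\qquad \frac{\partial\Psi}{\partial M}=\frac{r^2h}{2p'F},\tag{17}
$$
$$
\frac{\partial\Phi}{\partial\ln F}=-\frac{\gamma(\zeta)}{2\gamma(z)}\,\gamma_z(z)-\frac{\gamma(\zeta)r^2h}{2F}\,\frac{1+3p'}{2p'},\tag{18}
$$
$$
\frac{\partial\Phi}{\partial\mu}=\frac{\gamma_z(\zeta)-\gamma_z(z)}{\gamma(z)}-\frac{r^2h}{2F}\Big(\gamma_z(\zeta)+\frac{h'}{p'}\Big).\tag{19}
$$
Since $\gamma(\zeta)h>0$, Eq. (18) shows that $\partial\Phi/\partial M\ge0$ under the following condition:

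- **(U)** $p'\le-1/3$, and $h/\Delta$ is a nonincreasing function of $\rho$.

For the EoS (5), this means $\epsilon\le2/3$, $\epsilon(n-1)\ge-2/3$ and $\epsilon(m-n)\ge0$. Under (U) the system (16) is cooperative, and we can use Kamke's comparison argument [17].

**Theorem 2.** *Assume* (H1)–(H3) *and* (U). *Then $\mathcal M(r_0)$ is strictly increasing on $(0,r_*)$, and $\bar r<\infty$ for all $r_0>r_*$. Hence there is exactly one regular, asymptotically flat solution of each positive mass.*

*Proof.* Take two solutions, the second with the larger $r_0$. Put $D=\mu_2-\mu_1$ and $E=M_2-M_1$. Near the center $D>0$ and $\rho_2>\rho_1$, so $E>0$ for small $r>0$. On the common interval of existence,
$$
\dot D=a_{11}D+a_{12}E,\qquad \dot E=a_{21}D+a_{22}E .
$$
The $a_{ij}$ are averages of the partial derivatives of $(\Phi,\Psi)$ over the segment from $(\mu_1,M_1)$ to $(\mu_2,M_2)$. We have $a_{12},a_{21}\ge0$. As long as $D$ and $E$ are positive, $\dot D\ge a_{11}D$ and $\dot E\ge a_{22}E$. So neither can reach zero.

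If both solutions are asymptotically flat, (17) gives $a_{22}=O(r^{2-\kappa_1})$, which is integrable in $s$. Hence $E$ has a positive limit, and $\mathcal M_2>\mathcal M_1$.

Now let the first solution have $r_0=r_*$, and suppose that the second has $\bar r=\infty$. Its mass is infinite because $E>0$, so both solutions are conical. Then $\rho_2/\rho_1\to1$ and $F_2/F_1\to1$. Since $R_z/R\to-\kappa$, we get $z_2-z_1\to0$, and so $D\to0$ by (15).

On the other hand, $\gamma_z\to0$ and $r^2h/F\to(1+w)\Lambda_0$ on the segment. By (19), $a_{11}\to2w_1/|w|>0$. The inequality $\dot D\ge a_{11}D$ then forces $D\to\infty$, a contradiction. ∎

## 4 Killing Horizons and Energy Conditions

The solutions with $\bar r=\infty$ have no Killing horizon. It remains to examine a finite endpoint $\bar r$, which for $P_r=-\rho$ would be the inner horizon. In ingoing coordinates the metric is
$$
g=-N^2dv^2+2\frac{N}{\sqrt F}\,dv\,dr+r^2d\Omega^2,\qquad \frac{d}{dr}\ln\frac{N}{\sqrt F}=\frac{rh}{2F}.
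$$
A horizon at which this metric is $C^1$ and nondegenerate therefore requires $h/F$ to be bounded (compare [18]).

**Proposition.** *Assume* (H1)–(H3), *and let $\bar r<\infty$.*

(a) *If $h>0$, then $N$ has a finite positive limit at $\bar r$, and $F$ has a simple zero there. The sphere $r=\bar r$ is a maximum of the area, not a horizon.*

(b) *If $h<0$ and $p'(\rho_c)<-1/3$, then $h/F$ is unbounded near $\bar r$, so this sphere is not a regular horizon.*

*Proof.* From $F(\bar r)=0$ and $M\le\rho_cr^3/6$ we get $\bar r^2\rho_c\ge3$. Since $\dot F$ is bounded, $\int ds/F$ diverges at $\bar r$.

(a) We have
$$
\dot z=1+\frac\gamma2-\frac{\gamma}{2F}\Big[1+r^2p\big(R(z)\big)\Big],\qquad\gamma>0 .
$$
At $r=\bar r$ the bracket increases with $z$ from $1-\bar r^2\rho_c<0$ to $1$. It therefore has one zero $\bar z$. Outside any fixed neighborhood of $\bar z$, and for $r$ close to $\bar r$, $z$ moves toward $\bar z$ at a rate at least a positive multiple of $1/F$. Hence $z\to\bar z$. It follows that $\dot F\to-\bar r^2h(R(\bar z))<0$ and that $\ln N=\int ds/\gamma-H(z)$ converges.

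(b) Suppose that $h/F$ is bounded. Then $\rho\to0$ or $\rho\to\rho_c$. The first case would give $\dot F\to1$, which is impossible when $F\to0$ from above. In the second case $\dot F\to1-\bar r^2\rho_c<0$. By (3) and (4),
$$
\frac{d\ln|h|}{ds}=\frac{h'}{p'}\Big(\frac1\gamma-u\Big)=\frac{h'}{2|p'|}\frac{\dot F}{F}+O(1).
$$
So $|h|=F^{\sigma+o(1)}$, where $\sigma=(1+p')/(2|p'|)$ evaluated at $\rho_c$. Since $\sigma<1$, $h/F$ is unbounded after all. ∎

In case (a), let $l$ be proper radial distance. The Einstein equations give $\frac{d}{dl}\big(N^{-1}\frac{dr}{dl}\big)=-\frac{rh}{2N}\le0$. The area thus keeps decreasing beyond its maximum, and the static region cannot reach an asymptotically flat end.

The weak energy condition holds exactly when $h>0$, because $\rho+q=h+\Delta$. For the EoS (5) with $\epsilon>0$, the dominant energy condition holds everywhere if and only if $w_1\le1$. The strong energy condition fails at the center, as it does in any de Sitter core.

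For (5), the function in the compactness bound is
$$
\Lambda=\frac{4\,\big[w_1-(1+w_1)y^{m-1}-\epsilon(n-1)y^{n-1}\big]}{\epsilon^2(1-y^{n-1})^2}.
$$
Let $\epsilon>0$, $w_1\le1$ and $n\ge m$. For $0<y<1$ the bracket is less than $w_1(1-2y^{n-1})$, which is less than $w_1(1-y^{n-1})^2$. Hence $\Lambda<\Lambda_0$. Equations (12) and (14) now give the following.

**Corollary.** *Let the EoS be* (5), *with* (6), *$\epsilon>0$, $w_1\le1$ and $n\ge m$. Every regular, asymptotically flat solution obeys the dominant energy condition and*
$$
\frac{2M(r)}{r}<\frac{4w_1}{(1+w)^2+4w_1}.\tag{20}
$$
*The constant is approached as $r_0\uparrow r_*$, where $\mathcal M\to\infty$.*

For example, take the tangential EoS of Case 1 of [3], with $w_1=1$ and $m=3/2$. Let $n=3/2$ and $0<\epsilon\le2/3$. There is then exactly one solution of each mass, and the supremum of the compactness is $4/(4+\epsilon^2)$. This exceeds $8/9$ and tends to $1$ as $\epsilon\to0$. The bounds of Buchdahl and Andréasson [19] do not apply, since they require $P_r\ge0$.

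## 5 The limit $P_r\to-\rho$

We now fix $q$ and take $p=-\rho+\epsilon h_1(\rho)$. We assume that $h_1$ and $\rho+q$ are $C^1$, positive on $(0,\rho_c)$, and have simple zeros at both ends. We also assume that $w_1>1/2$, and that $q$ has a single zero $\rho_t$ in $(0,\rho_c)$. This includes (5) for all $n,m>1$ and $w_1>1/2$. Hypotheses (H1)–(H3) hold for all small $\epsilon\ne0$.

Consider first $\epsilon=0$, and let $R_0$ be the corresponding function $R$. Then $\lambda=\ln r_0$, $N^2=F$ and $\dot x=-2r^2q$. Thus, at constant $\lambda$, $x$ increases while $\rho>\rho_t$ and decreases afterwards. Moreover,
$$
\frac{2M}{r}=r_0^2\,G\Big(\frac r{r_0}\Big),\qquad G(\xi)=\frac1\xi\int_0^\xi X\,d\xi',\qquad X(\xi)=\xi^2R_0(\ln\xi).
$$
The function $\xi^2\,dG/d\xi=\xi(X-G)$ vanishes at $0$, has derivative $\xi\,dX/d\xi$, and has a negative limit at infinity. So $G$ has one critical point. It is a maximum, and it lies where $\rho<\rho_t$.

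Hence there is exactly one extremal solution, in which $F$ has a double zero. Denote its mass by $\mathcal M_e$, its horizon radius by $r_e$, and its density by $\rho_e(r)$. Then $\rho_e(r_e)=r_e^{-2}<\rho_t$. Since $\mathcal M\propto r_0^3$, the solutions with $\mathcal M<\mathcal M_e$ are horizonless, and those with $\mathcal M>\mathcal M_e$ are black holes with two horizons.

For $r_1\ge r_e$, define $\lambda_1$ by $R_0(\ln r_1-\lambda_1)=r_1^{-2}$. Then $\xi_1=r_1e^{-\lambda_1}$ increases with $r_1$, and $e^{2\lambda_1}X(\xi_1)=1$. Since $X$ is decreasing in this range, $\lambda_1$ increases strictly with $r_1$. Consider the density
$$
\rho(r)=\begin{cases}\rho_e(r),& r\le r_e,\\ 1/r^2,& r_e\le r\le r_1,\\ R_0(\ln r-\lambda_1),& r\ge r_1 .\end{cases}\tag{21}
$$
It has $F\equiv0$ on $[r_e,r_1]$, and its total mass is given by
$$
2\mathcal M=r_1+\int_{r_1}^\infty r^2R_0(\ln r-\lambda_1)\,dr .\tag{22}
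$$
In the derivative of (22) with respect to $r_1$, the endpoint terms cancel and the remaining term is positive. Thus (22) determines a unique $r_1>r_e$ for each $\mathcal M>\mathcal M_e$.

**Theorem 3.** *Fix $\mathcal M>0$. For each small $\epsilon\ne0$, choose any regular, asymptotically flat solution of mass $\mathcal M$. As $\epsilon\to0$, the functions $\rho$ and $M$ converge uniformly.*

(a) *If $\mathcal M\le\mathcal M_e$, the limit is the $\epsilon=0$ solution of the same mass.*

(b) *If $\mathcal M>\mathcal M_e$, the limit is* (21), *with $r_1$ given by* (22). *For $r>r_1$, $N^2$ converges to the limiting $F$. For $r<r_1$, the quantity $-\epsilon\ln N$ lies between two positive constants for small $\epsilon$.*

*Proof.* In this proof, constants may depend on $\mathcal M$ but not on $\epsilon$. We have
$$
C^{-1}|\epsilon|\le|\gamma|\le C|\epsilon|,\qquad|\gamma_z|\le C|\epsilon|,\qquad\Lambda_*\le C/\epsilon^2 .
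$$
The last bound holds because $\Delta+\rho p'=q+\epsilon(\rho\,dh_1/d\rho-h_1)$ is at most $C\rho$ and is negative in a fixed neighborhood of $\rho_c$. Also $R\to R_0$ uniformly, and (7) and Lemma 2 hold with uniform constants.

*Step 1: $\lambda$ is almost nondecreasing.* By (13), $|\ln F|\le C\big|\ln|\epsilon|\big|$. Since $1-F\le\min(\rho_cr^2/3,\,2\mathcal M/r)$, the integral $\int|\ln F|\,ds$ obeys a bound of the same form. From (15),
$$
|\mu-\lambda|+\Big|1-\frac{\gamma(\zeta)}{\gamma(z)}\Big|\le C|\epsilon\ln F| .
$$
Integrating (16), we obtain, uniformly in $r$,
$$
\lambda=\nu+O\big(\epsilon\ln|\epsilon|\big),\qquad \nu(r)=\ln r_0+\int_0^r\frac{\gamma(\zeta)h}{2F}\,\varrho\,d\varrho .\tag{23}
$$
For either sign of $\epsilon$,
$$
0\le\frac{d\nu}{dr}\le\frac{C\epsilon^2r\rho}{F}.\tag{24}
$$

*Step 2: compactness.* Lemma 2 bounds $r_0$ from below. The value $\nu(4\mathcal M)$ is bounded above. Otherwise, along a sequence, $\rho\to\rho_c$ on every compact subinterval of $[4\mathcal M,\infty)$, and the mass would exceed $\mathcal M$. By (24), $\nu(\infty)-\nu(4\mathcal M)=O(\epsilon^2)$.

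The functions $\nu$ are thus nondecreasing and uniformly bounded. By Helly's selection theorem, every sequence $\epsilon\to0$ has a subsequence along which $\nu$ converges pointwise to a nondecreasing function $\nu^0$. Then $\rho\to\rho^0=R_0(\ln r-\nu^0)$. By (7) and dominated convergence, $M$ and $F$ converge uniformly. The limit has mass $\mathcal M$ and satisfies $F^0\ge0$. By (24), $\nu^0$ is constant on each interval where $F^0>0$.

*Step 3: the limit.* Let $Z=\{r:F^0(r)=0\}$, a compact set, and let $x^0=r^2\rho^0$. If $Z$ is empty, the limit is a horizonless $\epsilon=0$ solution, so $\mathcal M<\mathcal M_e$.

Suppose that $Z$ is not empty. At a point of $Z$, the function $rF^0$ has a minimum, and its one-sided derivatives are $1-x^0(r\pm)$. Hence $x^0(r-)\ge1\ge x^0(r+)$. But $x^0$ can only jump upward, because $\nu^0$ is nondecreasing. So $\nu^0$ is continuous, and $x^0=1$ on $Z$.

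Up to the first point of $Z$, the limit is an $\epsilon=0$ solution, and $F^0$ and its derivative both vanish at that point. This solution is therefore the extremal one, and $\min Z=r_e$. It follows that $\rho^0=r^{-2}<\rho_t$ on $Z$.

The set $Z$ has no gap. On a gap, $\nu^0$ would be constant and $\rho^0<\rho_t$, so $x^0$ would decrease strictly. This is impossible, since $x^0=1$ at both ends. Hence $Z=[r_e,r_1]$, the limit is (21), and (22) holds. In particular $\mathcal M\geq\mathcal M_e$, with equality exactly when $r_1=r_e$.

In every case the limit is determined by $\mathcal M$, so the whole family converges. The convergence of $\nu$ is uniform, since these functions are monotone and their limit is continuous on $[0,\infty]$. The same then holds for $\rho$.

*Step 4: the lapse.* Equation (3) gives
$$
\ln N^2=\ln F-\int_r^\infty\frac{\varrho h}{F}\,d\varrho .
$$
For $r>r_1$ the integral is $O(\epsilon)$. For $r<r_1$, Eq. (23) shows that $\epsilon$ times the integral is comparable to $\nu(\infty)-\nu(r)$. This difference has a positive limit, because $\lambda_1$ is strictly increasing. Since $\epsilon\ln F\to0$, the claim follows. ∎

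For $\epsilon>0$, the redshift inside $r_1$ is thus exponentially large in $1/\epsilon$. The layer $r_e\le r\le r_1$ has the density of the frozen star of [12]. Here it follows from the EoS, and it carries a positive tangential pressure.

The limiting exterior has a double zero of $F$ at $r_1$, as in a quasi-black hole [20]. The regular black hole of the same mass has a simple zero at its event horizon. The two therefore differ even on the outside. The limit does not depend on $h_1$, and its density and mass function do not depend on the sign of $\epsilon$.

### 5.1 Case 1

For $r_1\to\infty$ we have $\dot x/x\to-2w_1$ uniformly in the exterior. Equation (22) then gives
$$
\frac{r_1}{2\mathcal M}\to1-\frac1{2w_1}\qquad(\mathcal M\to\infty).
$$
Case 1 of [3] has $w_1=1$. Thus $r_1/\mathcal M\to1$, and $x\to r_1^2/r^2$ outside. At large mass the limiting exterior becomes the extremal Reissner-Nordström geometry.

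### 5.2 Case 2

Case 2 of [3] has $w_1=2$ and $m=3/2$, and it gives the Hayward metric. At constant $\lambda$ the density is $\rho_c(1+r^3/b^3)^{-2}$, with $b\propto e^{\lambda}$. With $\rho_c=3/L^2$, the extremal values are $r_e=\sqrt3L$ and $\mathcal M_e=3r_e/4$. In the exterior, the condition $\rho(r_1)=r_1^{-2}$ and Eq. (22) give
$$
b^3=\frac{r_1^3r_e}{3r_1-r_e},\qquad 2\mathcal M=r_1\,\frac{4r_1-r_e}{3r_1-r_e}.
$$
For $\mathcal M>\mathcal M_e$, the limit is therefore
$$
F=\begin{cases}1-\dfrac{3r_er^2}{2r^3+r_e^3},& r\le r_e,\\[2mm] 0,& r_e\le r\le r_1,\\[1mm] 1-\dfrac{2\mathcal M}{r}+\dfrac{b^6}{L^2r\,(r^3+b^3)},& r\ge r_1,\end{cases}
$$
with
$$
r_1=\tfrac18\Big[r_e+6\mathcal M+\sqrt{(r_e+6\mathcal M)^2-32\mathcal Mr_e}\Big].
$$

## 6 Stability

The preceding results do not imply dynamical stability. If the barotropic laws are also imposed on perturbations, the squared radial sound speed is $p'<0$, and for $h\ne0$ short radial waves grow. A stable realization would need matter for which these laws hold only in equilibrium, and we have not constructed one. The solutions with $P_r=-\rho$ have a corresponding problem in the angular directions near the core [9, 21].

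The test used in [3], a minimum of the mass as a function of $\rho_c$, cannot decide the question. The density $\rho_c$ is a constant of the EoS, so varying it changes the fluid. For a given fluid the free parameter is $r_0$, and under (U) the curve $\mathcal M(r_0)$ has no turning point.

## 7 Summary and Conclusion

We have analyzed the generalized TOV equation for barotropic fluids with a de Sitter core, without assuming $g_{tt}g_{rr}=-1$. For the bi-polytropic EoS (5), an arbitrarily small departure from $w=-1$ removes the regular horizons. In place of the black holes there is a horizonless solution of every mass, and it is unique under (U). For a family obeying the dominant energy condition, the optimal compactness bound is (20).

The solutions of [3] are recovered as $w\to-1$ only up to the extremal mass. Above it, the limit is the three-layer configuration (21). Within this family, regular black holes are thus a feature of the exact equality $P_r=-\rho$. Uniqueness without (U), and cores with $\rho+P_r\ne0$, remain open.

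## References

[1] R. C. Tolman, Phys. Rev. 55, 364 (1939); J. R. Oppenheimer and G. M. Volkoff, Phys. Rev. 55, 374 (1939).

[2] R. L. Bowers and E. P. T. Liang, Astrophys. J. 188, 657 (1974).

[3] N. Riazi, S. S. Hashemi, S. N. Sajadi and S. Assyyaee, *Exact anisotropic solutions of the generalized TOV equation*, arXiv:1507.03420.

[4] I. Dymnikova, Class. Quantum Grav. 21, 4417 (2004).

[5] S. A. Hayward, Phys. Rev. Lett. 96, 031103 (2006).

[6] S. N. Sajadi, S. Ponglertsakul and O. Luongo, *Constructing regular black holes from multi-polytropic equations of state*, arXiv:2502.02098.

[7] S. N. Sajadi, S. Ponglertsakul, P. Boonserm, O. Luongo and H. Quevedo, *Generalized polytropic regular black holes in arbitrary dimensions*, arXiv:2608.19606.

[8] D. Kudryavcev, Y. Ling and V. Vertogradov, *Exact dynamical regular black holes from generalized polytropic matter*, arXiv:2602.10768.

[9] H. Firouzjahi, *Regular black holes from anisotropic source with hydrodynamic equation of state*, arXiv:2606.20109.

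[10] G. Abellán, E. Fuenmayor, E. Contreras and L. Herrera, *The general relativistic double polytrope for anisotropic matter*, arXiv:2007.00193.

[11] C. Cattoen, T. Faber and M. Visser, Class. Quantum Grav. 22, 4189 (2005).

[12] R. Brustein, A. J. M. Medved, T. Shindelman and T. Simhon, *Black holes as frozen stars: regular interior geometry*, arXiv:2301.09712; R. Brustein, A. J. M. Medved and T. Shindelman, *Defrosting frozen stars: spectrum of internal fluid modes* (2023).

[13] G. Raposo, P. Pani, M. Bezares, C. Palenzuela and V. Cardoso, *Anisotropic stars as ultracompact objects in general relativity*, arXiv:1811.07917.

[14] R. Carballo-Rubio, F. Di Filippo, S. Liberati and M. Visser, *A connection between regular black holes and horizonless ultracompact stars*, arXiv:2211.05817.

[15] *From Bardeen-boson stars to black holes without event horizon*, arXiv:2305.19057; *Frozen Hayward-boson stars*, arXiv:2312.07224; *Frozen neutron stars*, arXiv:2509.09338.

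[16] U. S. Nilsson and C. Uggla, *General relativistic stars: linear equations of state*, arXiv:gr-qc/0002021.

[17] E. Kamke, Acta Math. 58, 57 (1932).

[18] K. A. Bronnikov and O. B. Zaslavskii, Phys. Rev. D 78, 021501 (2008).

[19] H. A. Buchdahl, Phys. Rev. 116, 1027 (1959); H. Andréasson, J. Differential Equations 245, 2243 (2008).

[20] J. P. S. Lemos and O. B. Zaslavskii, Phys. Rev. D 76, 084030 (2007).

[21] A. De Felice and S. Tsujikawa, *Instability of nonsingular black holes in nonlinear electrodynamics*, arXiv:2410.00314.
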